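# A short proof of the DT/Hilb correspondence for $[\mathbb C^2/\mathbb Z_{n+1}]\times\mathbb P^1$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Z. Zhou proved that the reduced three-point Donaldson–Thomas invariants of $[\mathbb C^2/\mathbb Z_{n+1}]\times\mathbb P^1$ equal the Gromov–Witten invariants of $\mathrm{Hilb}^m([\mathbb C^2/\mathbb Z_{n+1}])$ when one insertion is a divisor or the unit. We give a short proof that evaluates neither side. It works for arbitrary insertions and dimension vectors, so the full correspondence holds without the nondegeneracy conjecture previously assumed.

## 1. Introduction

Let $\Gamma=\mathbb Z_{n+1}$ act on $\mathbb C^2$ by $(x,y)\mapsto(\zeta x,\zeta^{-1}y)$, let $\rho_0,\dots,\rho_n$ be its irreducible representations, and put $S=[\mathbb C^2/\Gamma]$. For $\mathbf m\in\mathbb N^{n+1}$, the Hilbert scheme $H=\mathrm{Hilb}^{\mathbf m}(S)$ parametrizes $\Gamma$-invariant ideals of $\mathbb C[x,y]$ with quotient $\bigoplus\rho_j^{\oplus m_j}$. We assume it is nonempty. The torus $T=(\mathbb C^*)^2$ acts, with equivariant parameters $s_1,s_2$. Put $K=\mathbb Q(s_1,s_2)$ and $q=(q_0,\dots,q_n)$.

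For $A_1,A_2,A_3\in H_T^*(H)$ we compare two series in $K[[q]]$.

* $\langle A_1,A_2,A_3\rangle^{\rm DT}$ is the DT series of $S\times\mathbb P^1$ relative to the fibres over $0,1,\infty$. The class $\sum m_j[\rho_j\otimes\mathcal O_{0\times\mathbb P^1}]+\sum\beta_j[\rho_j\otimes\mathcal O_{\rm pt}]$ has weight $q^\beta$.
* $\langle A_1,A_2,A_3\rangle^{\rm GW}$ is the genus $0$ Gromov–Witten series of $H$. A curve on which the $j$-th tautological bundle has degree $\beta_j$ has weight $q^\beta$.

Let $\mathsf Z=1+O(q)$ be the series $\langle1,1,1\rangle^{\rm DT}$ for $\mathbf m=0$.

**Theorem.** *For all $n$, all $\mathbf m$ and all $A_1,A_2,A_3\in H_T^*(H)$,*
$$\mathsf Z^{-1}\langle A_1,A_2,A_3\rangle^{\rm DT}=\langle A_1,A_2,A_3\rangle^{\rm GW}.$$

### Previous results

Okounkov and Pandharipande [OP] proved the case $n=0$. Maulik and Oblomkov [MOb] treated the resolution $\mathcal A_n$ in place of $S$, assuming a generation conjecture for general insertions.

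The main theorem of Z. Zhou [Z1, Theorem 1.1] is the case of the Theorem in which $\mathbf m=(m,\dots,m)$ and $A_3$ is the unit or a divisor. For general $A_3$ he assumes that the quantum multiplications by divisors have one-dimensional joint eigenspaces. His proof, the only one I know for $n\ge1$, uses a reduced obstruction theory, a diffeomorphism with $\mathrm{Hilb}(\mathcal A_n)$, Nakajima operators and stable envelopes. It also uses the evaluation of the degree zero series, the theorem of [MOb], and the quantum multiplication formula of [MOk].

There are two general comparison methods for related theories. Ciocan-Fontanine and Kim [CK] compare stable maps with quasimaps to GIT quotients having isolated torus fixed points, by Givental's method of recursion and polynomiality on graph spaces. Their moduli spaces are not the DT spaces considered here. Nesterov [Ne] relates the DT theory of a smooth projective surface times a curve to the GW theory of the Hilbert scheme. He constructs intermediate moduli spaces and applies the master space of Y. Zhou [Y].

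### What is new

The proof below uses no result of [Z1], none of the tools just listed, and no wall-crossing theorem. It has two steps.

1. Localization writes both theories as sums over graphs with the same edge terms. The vertex terms are then forced by the invariants $\langle A,1\rangle$ and $\langle A,1,1\rangle$ (§3).
2. On the DT side these two invariants are scalar multiples of $\int_HA$. Both facts follow from one expansion of the cap series (§4).

The statement is also stronger than that of [Z1]. The DT ring equals the small quantum cohomology ring of $H$ unconditionally, for every $\mathbf m$. The conjecture on eigenspaces is bypassed, not proved.

Several ideas are borrowed. Breaking nodes and the matching of edge terms come from [OP] and [CK]. Encoding the vertex terms in a few series per fixed point goes back to Givental [Gi]. Lemma 4 is a form of the divisibility of the vertex measure in [MNOP, OP]. Compactifying the surface is a device of [OP, MOb, Z1], and the absence of poles in the cap is exploited in [MNOP, II].

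## 2. Setup

Homology means equivariant Borel–Moore homology with rational coefficients. Put $\hbar=s_1+s_2$ and $|\beta|=\sum\beta_j$.

### 2.1 The Hilbert scheme

The variety $H$ is open and closed in $\mathrm{Hilb}(\mathbb C^2)^\Gamma$, hence smooth. It is connected [CB]. Its $T$-fixed points $\lambda$ are monomial ideals $I_\lambda$, and by the Białynicki-Birula decomposition it has no odd cohomology.

Write $e_\lambda=e(T_\lambda H)$, and define $\phi_\lambda\in H_T^*(H)\otimes K$ by $\phi_\lambda|_\mu=\delta_{\lambda\mu}$. The Poincaré pairing is $(A,B)=\sum_\lambda A|_\lambda B|_\lambda/e_\lambda$.

Up to sign, the tangent weights of $\mathrm{Hilb}(\mathbb C^2)$ at a monomial ideal have the form $(l+1)s_1-as_2$ or $-ls_1+(a+1)s_2$ with $a,l\ge0$ [Na, Ch. 5]. None is a multiple of $\hbar$. So the antidiagonal torus $T^\pm\supset\Gamma$ has the same fixed points as $T$. It follows that

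> **(H)** If $g\in H^2_T(H)$ and $g|_\lambda\in\mathbb Q\hbar$ for all $\lambda$, then $g\in\mathbb Q\hbar$.

Indeed, $H^*_{T^\pm}(H)$ is free over $H^*_{T^\pm}(\mathrm{pt})$, so it injects into the cohomology of the fixed points. Thus $g$ lies in the kernel of $H^2_T(H)\to H^2_{T^\pm}(H)$, which is $\hbar H^0(H)$.

### 2.2 The moduli spaces

All curves are nodal of genus $0$. The *spine* of a curve with markings $p_1,\dots,p_r$ is the smallest connected union of components containing them. For $r=2$ it is a chain. For $r=3$ it is a central component with up to three chains attached.

**DT spaces** [LW, Z2]. For $r=2,3$, the stack $M^{\rm DT}_{r,\beta}$ parametrizes pairs $(C,Z)$ with finitely many automorphisms, where:

* $C$ is an $r$-pointed curve equal to its spine;
* $Z\subset\mathbb C^2\times C$ is a $\Gamma$-invariant closed subscheme, finite over $C$;
* near the nodes and markings, $Z$ is flat over $C$ with fibres in $H$;
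* the direct image $\mathcal V=\bigoplus\mathcal V_j\otimes\rho_j$ of $\mathcal O_Z$ on $C$ has *degree* $\beta$, meaning $\chi(\mathcal V_j)-m_j=\beta_j$.

For $r=3$ this is the relative Hilbert stack of the introduction, and for $r=2$ it is the rubber space. The *cap* $M^{\rm DT}_{1,\beta}$ is defined in the same way, with $C$ a parametrized $\mathbb P^1$ having a possibly empty chain attached at $\infty$.

The points of $C$ over which $Z$ is not flat are *base points*. Away from them, $Z$ defines a map $f$ to $H$. In particular there are evaluation maps $\mathrm{ev}_i$.

Degree is additive over components. On each component $\mathcal V$ is globally generated, being a quotient of $\mathbb C[x,y]\otimes\mathcal O$. So each component has degree in $\mathbb N^{n+1}$, and has degree $0$ only if $Z$ is a constant family over it.

**GW spaces.** Fix a series $c=\sum_{\gamma\ne0}c_\gamma q^\gamma\in K[[q]]$, to be chosen in §4. Let $M^c_{r,\beta}$ parametrize stable maps $f:C\to H$ with markings $p_1,\dots,p_r$ and an unordered finite set of further marked points, called *extra points*. Each extra point $p$ has a nonzero label $\gamma_p\in\mathbb N^{n+1}$.

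The degree of a subcurve is the degree of $f$ on it plus the labels it carries. The total degree is $\beta$. We multiply the usual virtual class by $\prod_pc_{\gamma_p}$. Extra points are ignored in the definition of the spine.

In either theory $M_{2,0}$ is empty. For $r=2,3$ we write
$$\langle A_1,\dots,A_r\rangle=\sum_\beta q^\beta\int_{[M_{r,\beta}]^{\rm vir}}\prod_i\mathrm{ev}_i^*A_i .$$
Thus $\langle A_1,\dots,A_r\rangle^c=\sum_k\frac{c^k}{k!}\langle A_1,\dots,A_r,1,\dots,1\rangle^{\rm GW}$, with $k$ units inserted. The string equation gives
$$\langle A_1,A_2,A_3\rangle^c=\langle A_1,A_2,A_3\rangle^{\rm GW},\qquad \langle A,1\rangle^c=c\,(A,1),\qquad\langle A,1,1\rangle^c=(A,1).\tag{1}$$

### 2.3 Foundational facts

**Localization.** Let a torus $G$ act on $M$, and let $G'\subset G$ be a subtorus. Then $H^G_*(M^{G'})\to H^G_*(M)$ becomes an isomorphism after inverting the characters that are nontrivial on $G'$ [GKM, §6].

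In particular $[M]^{\rm vir}$ is the pushforward of a unique localized class $[M]^{\rm loc}$ on $M^G$. This class is $[M^G]^{\rm vir}/e(N^{\rm vir})$ [GP]. Our fixed loci are proper, and all integrals are defined using $[M]^{\rm loc}$.

**Splitting.** Let $M=M_{r,\beta}$ in either theory. Let $\iota:\Delta_{i,\gamma}\hookrightarrow M$ be the locus where a node cuts off a subcurve of degree $\gamma\neq0$ containing $p_i$ and no other $p_j$. There is at most one such node, because $M_{2,0}$ is empty. Hence
$$\Delta_{i,\gamma}=M_{2,\gamma}\times_HM_{r,\beta-\gamma}.$$
This locus is the pullback of a boundary divisor in the smooth stack of curves with degree-weighted components. So it is the zero locus of an invariant section of an equivariant line bundle $L_{i,\gamma}$. On $\Delta_{i,\gamma}$, this bundle is the tensor product of the two tangent lines at the node. The splitting formula is
$$c_1(L_{i,\gamma})\cap[M]^{\rm vir}=\iota_*\,\mathrm{diag}_H^!\big([M_{2,\gamma}]^{\rm vir}\times[M_{r,\beta-\gamma}]^{\rm vir}\big).$$

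For stable maps see [Be]. For ideal sheaves this is the cycle form of the degeneration formula [LW, Z2], applied at one node. One restricts the relative obstruction theory to the boundary divisor and uses the normalization triangle
$$R\mathrm{Hom}(I,I)_0\to R\mathrm{Hom}(I',I')_0\oplus R\mathrm{Hom}(I'',I'')_0\to T_H[-1].$$
As usual in rubber calculus [MNOP, OP], this applies whether or not the two sides contain a parametrized component.

On a locus mapping to a single fixed point $(\lambda,\mu)\in H\times H$, the operation $\mathrm{diag}_H^!$ is multiplication by $\delta_{\lambda\mu}e_\lambda$. By uniqueness of localized classes,
$$c_1(L_{i,\gamma})\cap[M]^{\rm loc}=\sum_\lambda e_\lambda\,\iota_*\big([M_{2,\gamma}]^{\rm loc}_\lambda\times[M_{r,\beta-\gamma}]^{\rm loc}_\lambda\big).\tag{2}$$
Here the subscript selects the fixed components on which the glued marking maps to $\lambda$.

**Degeneration** [Z2]. Gluing two relative DT geometries along a fibre corresponds to contracting their series with the inverse of the Poincaré pairing. No power of $q$ appears, since our degree is additive.

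## 3. The unit determines the theory

**Proposition A.** *Suppose there is $c\in K[[q]]$, with zero constant term, such that for all $A$*
$$\langle A,1\rangle^{\rm DT}=c\,(A,1),\qquad\langle A,1,1\rangle^{\rm DT}=\mathsf Z\,(A,1).\tag{3}$$
*Then the Theorem holds.*

In this section $r=2$ or $3$, and $M_{r,\beta}$ belongs to either theory.

At a $T$-fixed point of $M_{r,\beta}$, a finite cover of $T$ acts on the curve. It fixes all nodes, markings, extra points and base points. Call a node joining two spine components *breaking* if its two tangent weights have nonzero sum.

A fixed point with no breaking node is of one of two kinds.

* A *vertex*: the action is trivial on the whole spine. Then $f$ maps the spine to one fixed point $\lambda$.
* An *edge*: the action is nontrivial on every spine component.

Indeed, triviality of the action propagates across non-breaking nodes. For $r=3$ only vertices occur, since the central component has three fixed points.

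**Lemma 1.** *Vertices and edges form open and closed parts of the fixed loci. Cutting at all breaking nodes decomposes $M_{r,\beta}^T$ into a disjoint union of products of vertex and edge loci. On each product, $[M_{r,\beta}]^{\rm loc}$ is the product of the localized classes of the pieces, times a factor*
$$\frac{e_\lambda}{-\psi'-\psi''}$$
*for each breaking node. Here $\lambda$ is the image of the node and $\psi',\psi''$ are its cotangent classes.*

*Proof.* The weight of $L_{i,\gamma}$ is locally constant on the fixed locus. Where it is nonzero, the invariant section vanishes, so the corresponding node exists and is breaking. Conversely, every breaking node arises in this way. Hence the set of breaking nodes is locally constant. So is the weight of $\psi_1$, which distinguishes vertices from edges.

At a breaking node, $c_1(L_{i,\gamma})=-\psi'-\psi''$ is invertible. Divide (2) by it, and repeat on the two pieces. ∎

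**Lemma 2.** *The edge loci, with their localized classes, evaluation maps and $\psi$-classes, are the same in both theories.*

*Proof.* A nontrivial torus action on $\mathbb P^1$ has only two fixed points. So an edge has no base points, no extra points and no components off the spine. It therefore lies in the stack $U$ of stable maps from two-pointed chains to $H$. By the universal property of $H$, this stack is open in both $M^{\rm DT}_{2,\beta}$ and $M^c_{2,\beta}$.

Let $\mathbb J$ be the universal ideal on $S\times H$. The direct image of $R\mathcal Hom(\mathbb J,\mathbb J)_0[1]$ along $S$ is $T_H$. Over $U$, the universal ideal is $\mathbb I=(\mathrm{id}_S\times f)^*\mathbb J$. Push $R\mathcal Hom(\mathbb I,\mathbb I)_0[1]$ forward first along $S$ and then along the universal curve $\pi$. By base change the result is $R\pi_*f^*T_H$. So the two virtual tangent complexes, relative to the stack of curves, agree on $U$.

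This suffices, because $[U^T]^{\rm vir}/e(N^{\rm vir})$ depends only on the equivariant $K$-class of the virtual tangent complex. For the denominator this is clear. For the numerator it is Siebert's formula [Si]: the virtual class is the part of expected dimension of $c(T^{\rm vir})^{-1}\cap c_F$, where $c_F$ is Fulton's intrinsic class. The formula requires a smooth ambient space, which here is $\overline M_{0,2}(\mathbb P^N,d)$. ∎

Define the vertex series
$$v_\lambda(a_1,\dots,a_r)=\sum_\beta q^\beta\int_{\text{vertices at }\lambda}\psi_1^{a_1}\cdots\psi_r^{a_r}\cap[M_{r,\beta}]^{\rm loc}.$$
They are symmetric in the $a_i$. Put $u_\lambda=v_\lambda(0,0)$ and $t_\lambda=v_\lambda(0,0,0)$.

**Lemma 3.** *In both theories,*
$$v_\lambda(a,b)=\frac{(e_\lambda u_\lambda)^{a+b}}{a!\,b!\,(a+b+1)}\,u_\lambda,\qquad v_\lambda(a,b,d)=\frac{(e_\lambda u_\lambda)^{a+b+d}}{a!\,b!\,d!}\,t_\lambda .$$

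*Proof.* Let $h\in H^2_T(H)$ be the first Chern class of the full tautological bundle. We use the divisor relations
$$\psi_1=\sum_\gamma c_1(L_{1,\gamma})\qquad(r=3),$$
$$|\beta|\,\psi_1=\sum_\gamma|\beta-\gamma|\,c_1(L_{1,\gamma})+\mathrm{ev}_2^*h-\mathrm{ev}_1^*h\qquad(r=2).$$

The first is the topological recursion relation, pulled back from the stack of three-pointed curves.

The second is a relation of Lee–Pandharipande type [LP], proved as follows. On the universal curve let $\mathcal N=\det\mathcal V\otimes\mathcal O(\sum_p|\gamma_p|\,p)$. In the GW case $\mathcal V$ is the pullback of the tautological bundle, and in the DT case the sum is empty. For each boundary divisor $\mathfrak D$ of the stack of weighted curves, let $C_{\mathfrak D}$ be the side of the node not containing $p_1$, and let $d_{\mathfrak D}$ be the degree of $\mathcal N$ on that side. The line bundle
$$\mathcal N\Big(-|\beta|\,p_1+\sum_{\mathfrak D}d_{\mathfrak D}C_{\mathfrak D}\Big)$$
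has degree $0$ on every component of every fibre, so it is pulled back from the base. Equating its restrictions to $p_1$ and $p_2$ gives the relation.

On a vertex locus $\mathrm{ev}_1^*h=\mathrm{ev}_2^*h$. Also, a fixed point of $\Delta_{1,\gamma}$ is a vertex at $\lambda$ exactly when both of its halves are. Multiply the two relations by monomials in the $\psi_i$ and integrate using (2). With $\partial=\sum_j q_j\,\partial/\partial q_j$, we get
$$\partial v_\lambda(a+1,b)=e_\lambda\, v_\lambda(a,0)\,\partial v_\lambda(0,b),\qquad v_\lambda(a+1,b,d)=e_\lambda\, v_\lambda(a,0)\,v_\lambda(0,b,d).$$
The two-pointed series have no constant term. The formulas follow by symmetry and induction on the sum of the exponents. ∎

*Proof of Proposition A.* Compare the DT theory with the theory $M^c$ by means of Lemma 1. Every breaking node has an edge on at least one side. If the other side is a vertex, its $\psi$-class is nilpotent, and we expand the node factor in that class. Each invariant becomes a sum of products of vertex series. By Lemma 2, the coefficients are the same in the two theories. Each edge contributes a factor $q^\gamma$ with $\gamma\ne0$.

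For $r=2$, a fixed point with no edge is a single vertex. So Lemma 3 gives
$$\langle\phi_\lambda,1\rangle=u_\lambda+\Psi_\lambda(q,u),$$
where $\Psi_\lambda$ is a power series in $q$ and the $u_\mu$. It is the same in both theories and vanishes at $q=0$. These equations determine the $u_\lambda$ from the left sides, by induction on the degree in $q$. The left sides agree by (1) and (3). Hence $u^{\rm DT}_\lambda=u^c_\lambda$.

For $r=3$, each fixed point has exactly one three-pointed vertex. So Lemma 3 gives
$$\langle A_1,A_2,A_3\rangle=\sum_\mu t_\mu\,\Phi_\mu(A_1,A_2,A_3),\qquad\Phi_\mu(A_1,A_2,A_3)=(A_1A_2A_3)|_\mu+O(q).$$
The series $\Phi_\mu$ involve only edge terms and the $u_\lambda$, so they are the same in both theories. The matrix $\Phi_\mu(\phi_\lambda,1,1)=\delta_{\lambda\mu}+O(q)$ is invertible. Therefore (1) and (3) force $t^{\rm DT}_\mu=\mathsf Z\,t^c_\mu$, and
$$\langle A_1,A_2,A_3\rangle^{\rm DT}=\mathsf Z\,\langle A_1,A_2,A_3\rangle^c=\mathsf Z\,\langle A_1,A_2,A_3\rangle^{\rm GW}.\qquad∎$$

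## 4. The unit in DT theory

It remains to prove (3). Let $\mathbb C^*$ act on $\mathbb P^1$ with tangent weight $z$ at $\infty$, and put $G=T\times\mathbb C^*$.

Consider the $G$-fixed subschemes $Z\subset\mathbb C^2\times\mathbb P^1$ that are finite over $\mathbb P^1$ and flat near $\infty$ with fibre $\lambda$. If $w$ is the coordinate at $0\in\mathbb P^1$, they correspond to ideals $I=\bigoplus_{k\ge0}I_kw^k$. Here $I_0\subset I_1\subset\cdots$ are monomial ideals of finite colength in $\mathbb C[x,y]$, eventually equal to $I_\lambda$. Their tangent and obstruction spaces have no trivial $G$-weight [MNOP, I, §4]. Define
$$W_\lambda=\sum_Zq^{\beta(Z)}\frac{e_\lambda}{e(T^{\rm vir}_Z)}\in\mathbb Q(s_1,s_2,z)[[q]].$$
A subscript $\varnothing$ refers to the case $\mathbf m=0$.

**Lemma 4.** *The coefficients of $W_\lambda$ are homogeneous of degree $0$ and have no pole along $\hbar=0$. Moreover $W_\lambda|_{\hbar=0}=1$.*

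*Proof.* Use $x,y,w$ also for the characters of the coordinates, and a bar for duals. Put $D=(1-x)(1-y)$ and $I_{-1}=0$. Define Laurent polynomials
$$P_k=D\cdot\operatorname{char}(I_k/I_{k-1}),\qquad P=\sum_kP_k .$$
Then $(1-P\bar P)/D$ is the tangent character of $\mathrm{Hilb}(\mathbb C^2)$ at $I_\lambda$. The two charts of $\mathbb P^1$ give
$$\chi(\mathcal O,\mathcal O)-\chi(I,I)=\frac{1-\sum_{k,l}P_k\bar P_lw^{k-l}}{D(1-w)}+\frac{1-P\bar P}{D(1-w^{-1})}=\frac{1-P\bar P}{D}+N,$$
where
$$N=\sum_{k,l}\frac{P_k\bar P_l}{D}\cdot\frac{1-w^{k-l}}{1-w}.$$
Taking $\Gamma$-invariants, we see that $Z$ contributes $1/e(N^\Gamma)$ to $W_\lambda$.

Now restrict to $T^\pm\times\mathbb C^*$ by setting $y=x^{-1}$, so that $\bar D=D$. The character $N|_{w=1}=\sum(k-l)P_k\bar P_l/D$ changes sign under duality. So $N^\Gamma$ has rank $0$, which proves homogeneity.

Weights proportional to $\hbar$ are automatically $\Gamma$-invariant. Their signed number $\nu$ in $N$ is the constant term of $N$ in $x$ and $w$. The coefficient of $w^0$ is $\sum_{k>l}P_k\bar P_l/D$. Adding its dual, we find that $2\nu$ is the constant term of
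$$\sum_{k\ne l}\frac{P_k\bar P_l}{D}=\frac{1-P_0\bar P_0}{D}-\frac{1-P\bar P}{D}-\sum_{k\ge1}R_k\bar R_k,\qquad R_k=(1-x)\operatorname{char}(I_k/I_{k-1}).$$
The two fractions on the right are tangent characters of $\mathrm{Hilb}(\mathbb C^2)$, so they have no constant term by §2.1. The constant term of $R_k\bar R_k$ is the sum of the squares of the coefficients of $R_k$. It is positive whenever $I_k\ne I_{k-1}$.

Thus $\nu<0$, and $1/e(N^\Gamma)$ vanishes along $\hbar=0$, unless $Z$ is the constant family. The constant family contributes $1$. ∎

**Lemma 5.** *There is $g\in\hbar\,\mathbb Q[[q]]$, independent of $\lambda$, such that as $z\to\infty$*
$$W_\lambda/W_\varnothing=1+g\,z^{-1}+O(z^{-2}).$$

*Proof.* Consider the $\Gamma$-invariant subschemes $Z\subset\mathbb P^2\times\mathbb P^1$ of curve class $|\mathbf m|\,[\mathrm{pt}\times\mathbb P^1]$ that are flat near $\infty$ with fibre in $H$. Define their degree $\beta$ as in §2.2. They form an open subscheme of the absolute DT space of $[\mathbb P^2/\Gamma]\times\mathbb P^1$.

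Its $\mathbb C^*$-fixed locus $F_\beta$ consists of nested invariant ideal sheaves $I_0\subset I_1\subset\dots\subset I_\infty$ on $\mathbb P^2$, with $I_\infty\in H$ and $\sum_k\operatorname{length}(I_\infty/I_k)=|\beta|$. So $\mathrm{ev}:F_\beta\to H$ is proper, and we may define
$$\overline W=\sum_\beta q^\beta\,\mathrm{ev}_*\frac{[F_\beta]^{\rm vir}}{e(N^{\rm vir})}\in H_T^*(H)((z^{-1}))[[q]]$$
without inverting any weight of $T$.

By $T$-localization, $\overline W|_\lambda$ is the sum defining $W_\lambda$, with $\mathbb P^2$ in place of $\mathbb C^2$. A $G$-fixed $Z$ is now the disjoint union of a subscheme counted by $W_\lambda$ and a finite subscheme supported on $(\mathbb P^2\setminus\mathbb C^2)\times\{0\}$. Degrees and virtual tangent spaces add over disjoint unions. Hence
$$\overline W|_\lambda=W_\lambda\cdot E,$$
where $E=1+O(q)$ depends on neither $\lambda$ nor $\mathbf m$.

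Give $z$ degree $1$ and $H_T^{2i}$ degree $i$. Replace $\overline W$ and $E$ by their homogeneous parts of degree $0$. The identity survives because $W_\lambda$ has degree $0$. The series $\overline W_\varnothing=1+O(q)$ is invertible, so $W_\lambda/W_\varnothing$ is the restriction to $\lambda$ of
$$\overline W/\overline W_\varnothing=g_0+g_1z^{-1}+g_2z^{-2}+\cdots,\qquad g_i\in H_T^{2i}(H)[[q]].$$
By Lemma 4, $g_0=1$ and every $g_1|_\lambda$ is divisible by $\hbar$. By (H), $g_1\in\hbar\,\mathbb Q[[q]]$. ∎

**Proposition B.** *The identities (3) hold for some $c\in K[[q]]$ with zero constant term.*

*Proof.* For $A\in H_T^*(H)$, consider the $G$-equivariant cap series
$$\mathsf C(A)=\sum_\beta q^\beta\int_{[M^{\rm DT}_{1,\beta}]^{\rm vir}}\mathrm{ev}^*A .$$
Let $\mathsf C_\varnothing=1+O(q)$ be this series for $\mathbf m=0$ and $A=1$.

*The coefficients of $\mathsf C(A)$ lie in $K[z]$.* Their denominators are products of characters of $G$. Let $\chi$ be a character that involves $z$, and let $G'$ be the identity component of its kernel. Then $G'$ surjects onto $T$. The projection of a $G'$-fixed subscheme to $\mathbb C^2$ is therefore a finite $T$-invariant set, so it is contained in $\{0\}$.

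The $G'$-fixed locus is thus closed in the relative DT space of $[\mathbb P^2/\Gamma]\times\mathbb P^1$, which is proper [Z2]. By §2.3, the virtual class is pushed forward from this proper locus after inverting only characters not proportional to $\chi$. So there is no pole along $\chi=0$. The case $\chi=z$ also shows that $\mathsf C(A)|_{z=0}$ is the $T$-equivariant cap series.

*Expansion at $z=\infty$.* A $G$-fixed point of the cap consists of a subscheme counted by some $W_\lambda$, possibly glued at $\infty$ to a $T$-fixed point of a rubber space. The smoothing class of that node is $z-\psi_1$, which is invertible. So (2), applied with the torus $G$, gives
$$\mathsf C(A)=\sum_\lambda W_\lambda\Big((\phi_\lambda,A)+\Big\langle\frac{\phi_\lambda}{z-\psi_1},A\Big\rangle^{\rm DT}\Big).$$
By Lemma 5 and $\sum_\lambda\phi_\lambda=1$,
$$\mathsf C(A)/W_\varnothing=(A,1)+z^{-1}\big(g\,(A,1)+\langle A,1\rangle^{\rm DT}\big)+O(z^{-2}).$$
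Likewise $\mathsf C_\varnothing/W_\varnothing=1+b\,z^{-1}+O(z^{-2})$, where $b=\langle1,1\rangle^{\rm DT}_\varnothing$. Put $c=b-g$, a series with zero constant term. Dividing the two expansions gives
$$\mathsf C(A)/\mathsf C_\varnothing=(A,1)+z^{-1}\big(\langle A,1\rangle^{\rm DT}-c\,(A,1)\big)+O(z^{-2}).$$
The left side lies in $K[z][[q]]$, so all negative powers of $z$ vanish. Hence
$$\langle A,1\rangle^{\rm DT}=c\,(A,1),\qquad\mathsf C(A)=\mathsf C_\varnothing\cdot(A,1).\tag{4}$$
The first of these is the first identity in (3).

*The three-point identity.* Set $z=0$. By (4) and the degeneration formula, gluing a cap to a relative fibre amounts to inserting the class $\mathsf C_\varnothing\cdot1$ there. The cap degenerates to the three-pointed geometry with two caps glued on. So
$$\mathsf C_\varnothing\cdot(A,1)=\mathsf C(A)=\mathsf C_\varnothing^2\,\langle A,1,1\rangle^{\rm DT}.$$
For $\mathbf m=0$ this says $\mathsf Z=\mathsf C_\varnothing^{-1}$. Therefore $\langle A,1,1\rangle^{\rm DT}=\mathsf Z\,(A,1)$. ∎

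Propositions A and B prove the Theorem. Taking $\mathbf m=(m,\dots,m)$ and $A_3$ the unit or a divisor gives [Z1, Theorem 1.1].
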